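\documentclass[a4paper]{article}
\usepackage[width=16cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ID}{\operatorname{Id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Thermo-Elasticity with Freely Evolving Microstructures:\\ Pointwise Kinetics, Optimal Rates and Topological Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We homogenize a one-phase thermo-elasticity problem in a perforated medium of period $\e$ in which each point of the interface moves with a velocity proportional to the temperature at that point. The law of motion contains neither an average nor a curvature term. For small $\e$, a unique classical solution exists on any compact part of the lifespan of the homogenized problem, and temperature and interface converge uniformly. With periodic boundary conditions the inclusions may be connected, and for smooth data the error has the optimal order $\e$.

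For melting inclusions we go beyond the classical lifespan. We construct weak solutions on arbitrarily long time intervals, during which inclusions may form edges, split and disappear, and we prove that subsequences converge uniformly to solutions of the homogenized problem.
\end{abstract}

\section{Introduction}
When a material melts or solidifies around many small inclusions, the temperature moves the phase boundaries, and these in turn determine how the material conducts heat and carries load. A macroscopic model has to retain this feedback without resolving the inclusions. To justify such a model one must control a large number of free boundaries at once.

In this work, we study the thermo-elasticity system of Eden and Muntean \cite{EM} with the kinetic undercooling law $V_\e=\e\theta_\e$ imposed at every point of the interface. In \cite{EM}, the temperature in this law is replaced by its mean over each inclusion, so that one number describes each interface. For that model the authors obtain solutions on a short $\e$-independent interval and pass to the two-scale limit. They name the pointwise law and connected inclusions as open problems, and they expect the pointwise law to lead to the same limit.

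Effective equations for freely moving pore boundaries were derived formally by van Noorden \cite{vN}. Rigorous results concern prescribed velocities \cite{E19} or spherical grains with an averaged law \cite{GP,WP}. For dilute spheres with an averaged law, Eden and H\"ofer \cite{EH} reach long times and sharp rates; they regard the law without averaging as out of reach, and their assumptions exclude complete dissolution. The closest result is that of Eden \cite{E26} on osmotic membranes. There the velocity does vary along each interface, but surface tension makes the motion parabolic. The result is local in time, is restricted to small deformations of isolated inclusions, and gives convergence of subsequences without a rate. For a fixed geometry, local classical solutions of Stefan problems with a kinetic condition go back to \cite{FH}; see also \cite{YL}. Global fronts of positive speed, coupled to a heat equation on a fixed domain, are constructed in \cite{CLM,SB}. From these two papers we take the description of a front by its arrival time and the idea that a positive speed forces an interior cone-type condition.

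Our contributions are the following.
\begin{itemize}
\item \textbf{No averaging, whole lifespan.} Let $T_0$ be the time up to which the homogenized temperature stays bounded and the homogenized cells stay regular. For every $T<T_0$ and small $\e$, the pointwise problem has a unique classical solution on $[0,T]$, and the whole sequence converges (Theorem~\ref{thm:classical}). Deformations need not be small and the velocity may change sign. On the torus, both phases may be connected.
\item \textbf{Optimal rate.} On the torus and for smooth data, temperature, cell shapes and displacement converge with order $\e$, and this order is sharp. We also obtain, after an initial layer, the bound $|\nabla\theta_\e|+\e|\nabla^2\theta_\e|\le C$ that \cite{EM} identifies as the main obstacle (Theorem~\ref{thm:rate}).
\item \textbf{Topological changes.} If the initial temperature is above the melting point and there is no cooling, weak solutions exist on any interval $(0,T)$ for small $\e$. Along subsequences they converge uniformly to solutions of the same limit system (Theorem~\ref{thm:melting}).
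\end{itemize}
The proofs do not start from gradient bounds. We use a mean value inequality for the temperature which needs only a John condition on the geometry. It shows that the temperature is almost constant on each cell, and hence that the interfaces are almost parallel surfaces.

Section~\ref{sec:setting} contains the model and three auxiliary lemmas, and Section~\ref{sec:weak} the assumptions and solution concepts. We analyze the $\e$-problem in Section~\ref{sec:analysis} and prove the three theorems in Section~\ref{sec:hom}. Section~\ref{sec:discussion} describes what remains open.

\section{Setting and Preliminaries}\label{sec:setting}
Let $Y=(0,1)^3$ and let $Y_0\subsetneq\R^3$ be a connected, $\Z^3$-periodic open set with $C^3$ boundary $\Gamma$ and outer normal $n$. Its complement consists of the inclusions. Let $d$ be the signed distance to $\Gamma$, negative in $Y_0$, and put $Y_h=\{d<h\}$. Integrals over $Y_h$ are taken over one period. We consider two cases.
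\begin{itemize}
\item[(B)] $\Omega$ is a bounded Lipschitz domain made of unit lattice cubes, and $\partial Y\subset Y_0$. This is the setting of \cite{EM}.
\item[(P)] $\Omega=\R^3/\Z^3$, with no further condition on $Y_0$.
\end{itemize}
Let $I\ni0$ be the largest open interval such that $(\gamma,r)\mapsto\gamma+rn(\gamma)$ is a diffeomorphism of $\Gamma\times I$ onto its image and, in case (B), this image avoids $\partial Y$. We write the inverse as $(\pi,d)$.

For $\e^{-1}\in\mathbb N$, the initial domain is $\Omega_\e=\Omega\cap\e Y_0$. It evolves into $\Omega_\e(t)$, with interface $\Gamma_\e(t)$, outer normal $n_\e$, curvature $\kappa_\e=\dive_{\Gamma_\e}n_\e$ and outer normal velocity $V_\e$. With $Q_\e=\bigcup_{0<t<T}\{t\}\times\Omega_\e(t)$, the problem is
\begin{subequations}\label{problem}
\begin{alignat}{2}
-\dive(\cC e(u_\e)-\alpha\theta_\e\ID)&=f&\quad&\text{in }Q_\e,\\
\partial_t\theta_\e-\dive(K\nabla\theta_\e)&=g&&\text{in }Q_\e,\label{heat}\\
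V_\e&=\e\theta_\e&&\text{on }\Gamma_\e(t),\label{kinetic}\\
-K\nabla\theta_\e\cdot n_\e&=(\theta_\e+L)V_\e&&\text{on }\Gamma_\e(t),\label{stefan}\\
(\cC e(u_\e)-\alpha\theta_\e\ID)n_\e&=-\e^2\sigma_0\kappa_\e n_\e&&\text{on }\Gamma_\e(t),
\end{alignat}
\end{subequations}
with $\theta_\e(0)=\theta_0$ and, in case (B), $u_\e=0$ and zero heat flux on $\partial\Omega$. Here $e(u)$ is the symmetric gradient. We have normalized the heat capacity and reversed the signs of $\theta_\e,g,\alpha$ in \cite{EM}, so that positive temperatures melt the inclusions. Condition \eqref{stefan} is the conservative one contained in the fixed-domain formulation that is homogenized in \cite{EM}.

We write $P_r(t,x)=(t-r^2,t]\times B_r(x)$. In $C^{a,b}$ for functions of $(t,x)$, the first exponent refers to time. Constants $c,C$ do not depend on $\e$ unless $\e$ is said to be fixed.

\subsection{Coordinate transform}
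We use a version of the Hanzawa transformation \cite{PS} that allows large heights. Let $I'\subset I$ be a compact interval containing $0$. Take $\zeta\in C_c^\infty(I)$ with $\zeta=1$ on $I'$, and let $\sigma(h,\cdot)$ be the time-$h$ flow of $\dot r=\zeta(r)$. Set
\[
S(h,\gamma+rn(\gamma))=\gamma+\sigma(h,r)n(\gamma),
\]
and $S(h,y)=y$ outside the tube. Then $S(h,\cdot)$ is a $C^2$-diffeomorphism, smooth in $h$, which maps $Y_0$ onto $Y_h$ for $h\in I'$. Put $F=\nabla_yS$, $J=\det F$ and $A=JF^{-1}KF^{-T}$. For a height $\rho\in C^1(\Gamma;I')$, the map
\begin{equation}\label{hanzawa}
s_\e(x)=\e S(\rho(\pi y),y),\qquad y=x/\e,
\end{equation}
takes $\Omega_\e$ to the domain bounded by $\{\e(\gamma+\rho(\gamma)n(\gamma))\}$. Its gradient is $F(\rho(\pi y),y)+O(|\nabla_\Gamma\rho|)$. Its determinant is exactly $J(\rho(\pi y),y)$, because the map is triangular in the coordinates $(\gamma,r)$.

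\subsection{Auxiliary results}
Fix a ball $B^*\Subset Y$ and let $B^k=\e(B^*+k)$ for each cell $\e(Y+k)$ of $\Omega$. We call an open set $O\subset\Omega$ \emph{$\Lambda$-John} if the following holds. It contains all $B^k$ and all points of $\Omega$ within $\e/\Lambda$ of $\partial\Omega$. Each $x\in O$ with $|x-\e k|\le6\e$ is joined to the center of $B^k$ by a curve $\mathsf c$ of length at most $\Lambda\e$, parametrized by arc length from $x$, such that $B_{s/\Lambda}(\mathsf c(s))\subset O$.

Let $V(O)$ be the space of $v\in L^2(O)^3$ with $e(v)\in L^2(O)$ such that $v=0$ on $\partial\Omega$ in case (B) and $\int_Ov=0$ in case (P).

\begin{lemma}[Uniform inequalities]\label{lem:john}
Let $\cD=\nabla$ or $\cD=e$. There is a linear operator $E$, uniformly bounded from $L^2(\bigcup B^k)$ to $L^2(\Omega)$, such that for all $\Lambda$-John sets $O$
\begin{equation}\label{ext}
\e^{-1}\|v-Ev\|_{L^2(O)}+\|v-Ev\|_{L^6(O)}+\|\cD Ev\|_{L^2(\Omega)}\le C\|\cD v\|_{L^2(O)}.
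\end{equation}
In particular $\|v\|_{L^6(O)}\le C\|v\|_{H^1(O)}$. For $\cD=e$ and $v\in V(O)$,
\begin{equation}\label{korn}
\|v\|_{L^2(O)}+\|Ev\|_{H^1(\Omega)}+\e^{-1/2}\|Ev\|_{L^2(\partial\Omega)}\le C\|e(v)\|_{L^2(O)}.
\end{equation}
\end{lemma}
\begin{proof}
We use the chaining argument of \cite{HK}. Let $R_k$ be the $L^2(B^k)$-projection of $v$ onto the kernel of $\cD$ (constants or rigid motions). The curve $\mathsf c$ gives a chain of balls in $O$ with radii $r_j$ that starts at $B^k$ and shrinks to $x$. The balls have bounded overlap and lie within $Cr_j$ of $x$, and consecutive balls share a fixed proportion of their volumes. By the Poincar\'e or Korn--Poincar\'e inequality in $L^1$, the projections on two consecutive balls differ at $x$ by at most $Cr_j^{-2}$ times the integral of $|\cD v|$ over these balls. Summing gives
\[
|v(x)-R_k(x)|\le C\int_{O\cap B_{C\e}(x)}\frac{|\cD v(x')|}{|x-x'|^2}\,dx'\qquad\text{for a.e. }x\in O\cap B_{6\e}(\e k).
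\]
Let $Ev=\sum\psi_kR_k$, where $(\psi_k)$ is a partition of unity subordinate to the balls $B_{2\e}(\e k)$ with $|\nabla\psi_k|\le C/\e$. The inequalities of Young and Hardy--Littlewood--Sobolev bound the first two terms in \eqref{ext}. On cell $l$ we have $|\cD Ev|\le C\e^{-1}\sum_k|R_k-R_l|$, with the sum over neighboring cells. The affine functions $R_k-R_l$ are controlled by the displayed inequality on $B^l$. Hence
\begin{equation}\label{cellsup}
\sum_l\e^3\sup_{\e(Y+l)}|\cD Ev|^2\le C\|\cD v\|_{L^2(O)}^2,
\end{equation}
which completes \eqref{ext}. The boundary term in \eqref{korn} is bounded by the trace and Korn inequalities for $v-Ev$ on boxes of size $\e/\Lambda$ along $\partial\Omega$. Korn's inequality on $\Omega$ and \eqref{ext} give the other terms.
\end{proof}

\begin{lemma}[Local boundedness]\label{lem:dg}
Let $Q=\bigcup_{t>0}\{t\}\times O(t)$, where $\|v\|_{L^6(O(t))}\le C\|v\|_{H^1(O(t))}$ for all $t$. Let $r\le1$ and $G\ge0$. Suppose that $w_l=(w-l)_+$ satisfies
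\begin{equation}\label{cacc}
\sup_t\int_{O(t)}\zeta^2w_l^2+\int_Q\zeta^2|\nabla w_l|^2\le C\int_Q(\zeta^2+|\nabla\zeta|^2+|\zeta\partial_t\zeta|)w_l^2+CG^2\int_{Q\cap\{w>l\}}\zeta^2
\end{equation}
on $P_r$, for all $l\ge0$ and all Lipschitz $\zeta$ vanishing on the parabolic boundary of $P_r$. Then
\[
\sup_{Q\cap P_{r/2}}w\le C\Big(r^{-5}\int_{Q\cap P_r}w_+^2\Big)^{1/2}+CGr.
\]
\end{lemma}
\begin{proof}
This is De Giorgi's iteration. For $l\ge Gr$ let $l_j=l(1-2^{-j})$, $r_j=\frac r2(1+2^{-j})$ and $a_j=r^{-5}\int_{Q\cap P_{r_j}}w_{l_j}^2$. The set $\{w>l_{j+1}\}\cap P_{r_j}$ has measure at most $4^{j+1}l^{-2}r^5a_j$. By \eqref{cacc} and the Sobolev inequality, the squared $L^{10/3}$-norm of $w_{l_{j+1}}$ on $Q\cap P_{r_{j+1}}$ is at most $C4^jr^3a_j$. H\"older's inequality gives $a_{j+1}\le C8^jl^{-4/5}a_j^{7/5}$. Thus $a_j\to0$ if $l^2\ge Ca_0$.
\end{proof}

\begin{lemma}[H\"older continuity]\label{lem:holder}
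Let $\phi>0$, $1/\phi$, $\partial_t\phi$ and $G$ be bounded, and let $\mathsf K$ be measurable, bounded and uniformly positive definite. Then the weak solution of $\phi\partial_t\theta-\dive(\mathsf K\nabla\theta)=G$ in $(0,T)\times\Omega$ with zero flux and Lipschitz initial value is H\"older continuous on $[0,T]\times\overline\Omega$. Exponent and norm depend only on $T$, $\Omega$ and these bounds.
\end{lemma}
\begin{proof}
We recall the classical logarithmic argument to show that $\phi$ does no harm. Boundedness follows from the energy estimate and Lemma~\ref{lem:dg}. At $\partial\Omega$ we flatten and reflect. It suffices to reduce by a fixed factor the oscillation on a small cylinder $P_r$ on which it exceeds $r/\delta$, where $\delta$ is a small constant. Normalize $\theta$ to $w$ with range $[0,1]$, and let $\zeta$ be a radially decreasing cut-off on $B_r$. After replacing $w$ by $1-w$ if necessary, $w\ge\frac12$ on half of the measure $\phi\zeta^2dx$ at the bottom of $P_r\cap\{t\ge0\}$. The function $v=\log_+\frac1{4(w+\delta)}\le\ell:=|\log\delta|$ is a subsolution up to a source $Cr^{-2}$, and it vanishes at $t=0$ if $P_r$ reaches that time. Testing gives
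\[
\frac d{dt}\int\phi\zeta^2v+c\int\zeta^2|\nabla v|^2\le Cr(1+r^2\ell).
\]
For $\ell$ large and $r$ small, the weighted mean of $v$ therefore stays below $\frac34\ell$, and $\iint\zeta^2|\nabla v|^2\le C\ell r^3$. The weighted Poincar\'e inequality and Lemma~\ref{lem:dg} give $v\le\frac34\ell+C\sqrt\ell\le\frac78\ell$ on $P_{r/4}$. So $w\ge\frac14\delta^{7/8}-\delta>0$ there.
\end{proof}

\section{Assumptions and weak formulations}\label{sec:weak}
The following assumptions hold throughout.
\begin{itemize}
\item[\textbf{(A1)}] $K$ is symmetric and positive definite. The tensor $\cC$ has the usual symmetries and is positive definite on symmetric matrices. The numbers $\alpha,L,\sigma_0$ are real.
\item[\textbf{(A2)}] $\theta_0$ is Lipschitz on $\overline\Omega$, and $f,g$ are locally Lipschitz on $[0,\infty)\times\overline\Omega$.
\item[\textbf{(A3)}] The geometry is as in Section~\ref{sec:setting}, in case (B) or (P).
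\end{itemize}
Assumption (A2) is stronger than the data assumptions in \cite{EM}, since curvature now reacts to second derivatives of the temperature. No compatibility conditions are required. Two of the theorems use one further assumption each.
\begin{itemize}
\item[\textbf{(S)}] We are in case (P), and $\Gamma,\theta_0,f,g$ are smooth.
\item[\textbf{(M)}] $\min\theta_0>0$ and $g\ge0$.
\end{itemize}

A bounded function $\theta_\e$ with $\nabla\theta_\e\in L^2(Q_\e)$ satisfies the \emph{heat balance} if
\begin{equation}\label{balance}
\int_{Q_\e}\big(-(\theta_\e+L)\partial_t\varphi+K\nabla\theta_\e\cdot\nabla\varphi-g\varphi\big)=\int_{\Omega_\e}(\theta_0+L)\varphi(0)
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$. This is the weak form of \eqref{heat} and \eqref{stefan}. The displacement does not act back on the other unknowns. With $\Xi=\alpha\cC^{-1}\ID$, it is the unique $u_\e(t)\in V(\Omega_\e(t))$ such that
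\begin{equation}\label{elastic}
\int_{\Omega_\e(t)}\cC(e(u_\e)-\theta_\e\Xi):e(v)+\e^2\sigma_0\int_{\Gamma_\e(t)}\kappa_\e n_\e\cdot v=\int_{\Omega_\e(t)}f\cdot v\qquad(v\in V(\Omega_\e(t))).
\end{equation}
In case (P) this amounts to subtracting the mean of $f$.

Fix $\mu\in(0,\frac12)$ such that $2\mu$ is below the De Giorgi--Nash exponent of the conormal problem for $\partial_t-\dive K\nabla$, both in $\Omega$ and in subgraphs with Lipschitz constant one.

\begin{definition}[Classical solution]
A classical solution on $[0,T]$ consists of domains $\Omega_\e(t)$ with $\Omega_\e(0)=\Omega_\e$ and a function $\theta_\e\in C(\overline{Q_\e})$ such that \eqref{balance} and \eqref{kinetic} hold. The interfaces must be compact in $\Omega$, and near each of their points the domain must be the subgraph of a $C^{1+\mu/2,2+\mu}$ function.
\end{definition}

\begin{definition}[Melting solution]
A melting solution on $(0,T)$ consists of a Lipschitz function $\tau_\e\ge0$ on $\overline\Omega$ with $\{\tau_\e=0\}=\overline{\Omega_\e}$ and a solution $\theta_\e$ of \eqref{balance} for $\Omega_\e(t)=\{x\in\Omega:\tau_\e(x)<t\}$, such that
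\begin{equation}\label{eikonal}
\e\,\theta_{\e*}(\tau_\e(x),x)\,|\nabla\tau_\e|\le1\le\e\,\theta_\e^*(\tau_\e(x),x)\,|\nabla\tau_\e|\quad\text{in }\{0<\tau_\e<T\}
\end{equation}
in the viscosity sense \cite{BCD}. Here $\theta_{\e*}$ and $\theta_\e^*$ are the lower and upper limits of $\theta_\e$ from within $Q_\e$.
\end{definition}
Since $V_\e=1/|\nabla\tau_\e|$, this is the usual viscosity form of \eqref{kinetic}. By Lemma~\ref{lem:ae} below, the law then also holds with equality almost everywhere.

\section{Analysis of the $\e$-problem}\label{sec:analysis}
We first show that a classical interface stays close to a parallel surface while the temperature is nearly constant on cells. We then solve the problem locally in time for fixed $\e$. Finally we treat growing domains, prove the mean value inequality, and construct solutions with truncated speed.

\subsection{Tracking of the interface and estimates}
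Let $\Theta(t,y)=\theta_\e(t,\e y)$. We call the moving domain \emph{$\Lambda$-smooth} if $\e^{-1}\Omega_\e(t)$ is, on a $(t,y)$-neighborhood of size $1/\Lambda$ of each interface point, the subgraph of a function $\psi$ with $|\nabla\psi|\le1$ and $\|\psi(t)\|_{C^{2+\mu}}+|\partial_t\psi|\le\Lambda$.

\begin{lemma}[Regularity on the cell scale]\label{lem:cell}
Let the domain be $\Lambda$-smooth. Let $|\theta_\e|\le\Lambda$ solve \eqref{heat} weakly with $K\nabla\theta_\e\cdot n_\e=-\e q(\theta_\e)$, where $q$ is smooth. For $\e y\in\Gamma_\e(t)$ and $k\in\R$ put
\[
\varpi=\e+\sup_{Q_\e\cap P_\e(t,\e y)}|\theta_\e-k|,\qquad\lambda=\min\{1,\sqrt t/\e\}.
\]
In the variables $(s,y)$, $s=t/\e^2$, we then have $\|\Theta-k\|_{C^{\mu,2\mu}}\le C\varpi$ on a backward cylinder of fixed size. If moreover $\|\partial_s\psi\|_{C^{\mu/2,\mu}}\le\Lambda$, or if \eqref{kinetic} holds, then at time $t$ and on a fixed neighborhood of $y$
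\begin{equation}\label{schauder}
\lambda|\nabla\Theta|+\lambda^2(|\nabla^2\Theta|+|\partial_s\Theta|)+\lambda^{2+\mu}[\nabla^2\Theta]_\mu\le C\varpi\lambda^{2\mu}.
\end{equation}
For fixed $\e$, it suffices that $\theta_0\in C^{2\mu}$.
\end{lemma}
\begin{proof}
We have $\partial_s\Theta-\dive K\nabla\Theta=\e^2g$ with conormal derivative $-\e^2q(\Theta)$, and $\Theta(0)$ has Lipschitz constant $C\e$. Flattening by $y_3\mapsto y_3-\psi$ gives an equation in divergence form with H\"older leading coefficients and the bounded drift $\partial_s\psi$. The first claim is the De Giorgi--Nash estimate up to the lateral and initial boundary. Under \eqref{kinetic} it implies the H\"older bound on $\partial_s\psi=\e^2\Theta\sqrt{1+|\nabla\psi|^2}$. In either case $\psi$ is bounded in $C^{1+\mu/2,2+\mu}$ by interpolation.

Now rescale a cylinder of radius $c\lambda$, which avoids $s=0$, to unit size and subtract $\Theta(t,y)$. The resulting function and the H\"older norms of its data are $O(\varpi\lambda^{2\mu})$. We apply two local boundary estimates \cite{LSU,Li}. In divergence form, coefficients and conormal data in $C^{\mu/2,\mu}$ give a solution in $C^{(1+\mu)/2,1+\mu}$. The boundary datum then lies in this space too, and the Schauder estimate for the oblique derivative problem gives a bound in $C^{1+\mu/2,2+\mu}$. Scaling back yields \eqref{schauder}.
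\end{proof}

In particular,
\begin{equation}\label{weight}
\|\Theta(t)-k\|_{C^{2+\mu}}\le C\varpi\,\omega_\e(t),\qquad\omega_\e(t):=1+(t/\e^2)^{\mu/2-1},\qquad\int_0^T(\omega_\e-1)\to0.
\end{equation}

For a classical solution, let $X(t,\gamma)$ be the normal trajectory of the rescaled interface starting from $\gamma\in\Gamma$, and let $N(t,\gamma)$ be the normal along it. In case (B) only points with $\e\gamma\in\Omega$ are considered. The rescaled normal velocity is $\Theta$, so
\begin{equation}\label{char}
\partial_tX=\Theta(t,X)N,\qquad\partial_tN=-(\ID-N\otimes N)\nabla\Theta(t,X).
\end{equation}
By \eqref{weight}, $X$ and $N$ are continuous in time with values in $C^{1+\mu}$. No derivative is lost here, because a $C^{1+\mu}$ surface with $C^{1+\mu}$ normal is of class $C^{2+\mu}$.

Fix $\theta\in C([0,T]\times\overline\Omega)$ such that $h=\int_0^t\theta$ takes values in $I$. Let $o_\e$ be the sum of $\e$ and the largest oscillation of $\theta$ on a cylinder of radius $\e$. We measure the errors in temperature and geometry by
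\[
\cE(t)=\sup_{s\le t}\|\theta_\e(s)-\theta(s)\|_{L^\infty(\Omega_\e(s))},\qquad
\cG(t)=\sup_{s\le t,\ \gamma_0}\big\|\big(X(s)-\mathrm{id}-h(s,\e\gamma_0)n,\ N(s)-n\big)\big\|_{C^{1+\mu}(\Gamma\cap B_1(\gamma_0))}.
\]

\begin{lemma}[Interface estimate]\label{lem:track}
There are $\delta_0,\Lambda,C>0$, independent of $\e$ and $t_1\le T$, with the following property. Let a classical solution on $[0,t_1]$ satisfy
\begin{equation}\label{boot}
\cE(t_1)\le1,\qquad\cG(t_1)\le\delta_0.
\end{equation}
Then its domains are $\Lambda$-smooth and $\Lambda$-John, and $\Gamma_\e(t)=\{\e(\gamma+\rho_\e(t,\gamma)n(\gamma))\}$ with
\begin{gather}
|\rho_\e-h(t,\e\gamma)|+|\nabla_\Gamma\rho_\e|\le C\cG(t),\qquad|\partial_t\rho_\e-\theta(t,\e\gamma)|\le C(\cE(t)+\cG(t)+o_\e),\label{height}\\
\cG(t)\le C\int_0^t\omega_\e\,(\cE+o_\e).\label{geom}
\end{gather}
\end{lemma}
\begin{proof}
Choose $I'$ with the range of $h$ in its interior. For small $\delta_0$, the map $\pi\circ X(t)$ is uniformly $C^1$-close to the identity of $\Gamma$ and hence is a diffeomorphism. So the interface is the graph of $\rho_\e=d\circ X\circ(\pi\circ X)^{-1}$, which has values in $I'$. Together with $\partial_t\rho_\e=\Theta/(n_\e\cdot n)$ this gives \eqref{height}. The $C^{1+\mu}$ bounds on $X$ and $N$ give uniform $C^{2+\mu}$ charts. The map \eqref{hanzawa} is uniformly bi-Lipschitz and moves points by $O(\e)$. The John property, with $B^*\Subset Y_{\min I'}$, is therefore inherited from $\Omega_\e$.

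For \eqref{geom}, fix $\gamma_0$ and let $k(t)=\theta(t,\e\gamma_0)$. By \eqref{weight}, the $C^{1+\mu}$-norms of $\Theta(t,X)-k(t)$ and $\nabla\Theta(t,X)$ on $\Gamma\cap B_1(\gamma_0)$ are at most $C\omega_\e(\cE+o_\e)$. Integrate first the equation for $N$, and then $\partial_t(X-h(t,\e\gamma_0)n)=(\Theta-k)N+k(N-n)$.
\end{proof}

\subsection{Fixed-point argument}
\begin{lemma}[Local well-posedness]\label{lem:local}
Fix $\e$. For any compact initial interface of class $C^{2+\mu}$ in $\Omega$ and any initial temperature in $C^{2\mu}$, there is a unique classical solution on some interval $[0,t_1]$. The time $t_1$ is bounded below in terms of the norm of the temperature, the size and norms of the interface charts, and the distance of the interface from $\partial\Omega$.
\end{lemma}
\begin{proof}
Write the initial interface as a normal graph $\rho^0\in C^{2+\mu}$ over a nearby smooth surface $\Sigma$ with normal $n_\Sigma$. The kinetic law becomes
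\begin{equation}\label{hj}
\partial_t\rho=v\,H(\gamma,\rho,\nabla\rho),\qquad v(t,\gamma)=\theta_\e(t,\gamma+\rho n_\Sigma),
\end{equation}
with a smooth function $H$. Let $\mathcal V$ be the set of $v$ with the prescribed initial value and
\[
\|v\|_{C^{\mu,2\mu}([0,t_1]\times\Sigma)}+\sup_tt^{1-\mu/2}\|v(t)\|_{C^{2+\mu}}\le R.
\]
It is complete for the norm $\|\cdot\|$ of $L^2(0,t_1;H^{1/2}(\Sigma))$. By interpolation, $\|v(t)\|_{C^1}\le CRt^{\mu-1/2}$.

$(i)$ \emph{Self-mapping.} For $v\in\mathcal V$, the characteristic system of the first equation in \eqref{hj} has a vector field in $L^1_tC^{1+\mu}$ of size $O(Rt_1^{\mu/2})$. It transports the jet $(\gamma,\rho,\nabla\rho)$ in $C^{1+\mu}$. For $t_1\le t_1(R)$ we get a solution $\rho$ whose $C^{2+\mu}$-norm is bounded independently of $R$. Since $\|v\|_{C^{\mu/2,\mu}}\le C+CRt_1^{\mu/2}$, the same holds in $C^{1+\mu/2,2+\mu}$.

On the resulting moving domain, solve \eqref{heat} with $K\nabla\theta_\e\cdot n_\e=-\e q(\theta_\e)$. Here $q\in C_c^\infty(\R)$ equals $\theta(\theta+L)$ on a neighborhood of the initial range. This problem has a Lipschitz nonlinearity and a unique weak solution, which is bounded by the maximum principle. By Lemma~\ref{lem:cell}, its trace $\mathcal Lv$ satisfies the bound defining $\mathcal V$ with a constant independent of $R$, and the cut-off in $q$ is inactive for small $t_1$. So $\mathcal L\mathcal V\subset\mathcal V$ for large $R$.

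$(ii)$ \emph{Contraction.} Let bars denote differences for $v_1,v_2\in\mathcal V$; constants may now depend on $R$. We have $\partial_t\bar\rho=b\cdot\nabla\bar\rho+a\bar\rho+H_2\bar v$, where $\|(a,b)(t)\|_{C^1}\le Ct^{\mu-1/2}$ and $H_2=H(\cdot,\rho_2,\nabla\rho_2)$ is bounded in $C^1$. The flow of $b$ is bi-Lipschitz and preserves $H^{1/2}$. Hence
\[
\|\bar\rho\|_{L^\infty H^{1/2}}\le Ct_1^{1/2}\|\bar v\|,\qquad\|\partial_t\bar\rho\|_{L^2H^{-1/2}}\le C\|\bar v\|.
\]
Let $\Phi^0$ be a Hanzawa map from the domain bounded by $\Sigma$ to the initial domain. Put $\Phi_i=\Phi^0+\mathcal H((\rho_i-\rho^0)n_\Sigma)$, where $\mathcal H$ is harmonic extension to a collar of $\Sigma$ followed by a cut-off. The operator $\mathcal H$ is bounded from $H^{-1/2}$ to $L^2$, from $H^{1/2}$ to $H^1$, and on $C^0$ and $C^{1+\mu}$. So $\Phi_i$ is a diffeomorphism for small $t_1$, and the pulled-back temperatures $\vartheta_i$ satisfy
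\[
\int\big(J_i\partial_t\vartheta_i\,\varphi+A_i\nabla\vartheta_i\cdot\nabla\varphi-b_i\cdot\nabla\vartheta_i\,\varphi\big)+\e\int_\Sigma j_iq(\vartheta_i)\varphi=\int J_i\,g(t,\Phi_i)\varphi.
\]
Here $J_i,j_i$ are the volume and surface Jacobians, $A_i$ is the transformed conductivity, and $b_i=J_i(\nabla\Phi_i)^{-1}\partial_t\Phi_i$ is bounded. Moreover $\partial_tJ_i\in L^1_tL^\infty$ and
\[
\|(\bar J,\bar A,\bar\Phi)\|_{L^2}+\|\bar j\|_{H^{-1/2}}\le C\|\bar\rho\|_{H^{1/2}},\qquad\|\bar b\|_{L^2}\le C(\|\bar\rho\|_{H^{1/2}}+\|\partial_t\bar\rho\|_{H^{-1/2}}).
\]
The coefficients differ only in the collar. There $|\nabla\vartheta_2|\le Ct^{\mu-1/2}\in L^2_t$ and $|\partial_t\vartheta_2|\le Ct^{\mu-1}\in L^1_t$, by \eqref{schauder} and interior estimates. Testing the difference of the equations with $\bar\vartheta$ gives
\[
\|\bar\vartheta\|_{L^\infty L^2}+\|\bar\vartheta\|_{L^2H^1}\le C\|\bar\rho\|_{L^\infty H^{1/2}}+Ct_1^\mu\|\partial_t\bar\rho\|_{L^2H^{-1/2}}\le Ct_1^\mu\|\bar v\|.
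\]
By the trace theorem, $\mathcal L$ is a contraction for small $t_1$. By Lemma~\ref{lem:cell}, the trace of any classical solution lies in $\mathcal V$ for some $R$. This proves uniqueness.
\end{proof}

\subsection{Growing domains and the mean value inequality}
Let $\tau\ge0$ be Lipschitz with zero set $\overline{\Omega_\e}$. Put $\Omega_\e(t)=\{\tau<t\}$ for $t>0$ and $Q^s=\{\max(\tau,s)<t<T\}$. Functions on $Q^s$ are extended by zero. We say that $w$ is a \emph{solution from time $s$} with source $g$ and initial value $w_s\in L^2(\Omega_\e(s))$ if $w,\nabla w\in L^2(Q^s)$ and
\begin{equation}\label{linear}
\int_{Q^s}(-w\partial_t\varphi+K\nabla w\cdot\nabla\varphi-g\varphi)=\int w_s\varphi(s)\qquad(\varphi\in C_c^\infty([s,T)\times\overline\Omega)).
\end{equation}
The heat balance says that $\theta_\e+L$ is a solution from time $0$. Solutions are classical inside $Q^s$.

\begin{lemma}[Prescribed growth]\label{lem:linear}
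Problem \eqref{linear} has a unique solution. Let $\Psi$ be convex with $\Psi(0)=0$ and $\Psi'$ Lipschitz, and let $\zeta\ge0$ be Lipschitz. Then, for a.e.\ $t$,
\begin{equation}\label{entropy}
\Big[\int\zeta\Psi(w)\Big]_s^t+\int_s^t\!\!\int_{\Omega_\e(t')}K\nabla w\cdot\nabla(\zeta\Psi'(w))\le\int_s^t\!\!\int_{\Omega_\e(t')}\big(\Psi(w)\partial_t\zeta+\zeta g\Psi'(w)\big).
\end{equation}
Nonnegative data give $w\ge0$, and $|w|\le\|w_s\|_\infty+(t-s)\|g\|_\infty$.
\end{lemma}
\begin{proof}
Since the domain grows, $-\int_{Q^s}\varphi\partial_t\varphi\ge\frac12\int_{\Omega_\e(s)}\varphi(s)^2$. After inserting an exponential weight in time, existence follows from Lions' projection theorem \cite[Chapter III]{Sh}.

For \eqref{entropy} we use the time averaging of Alt and Luckhaus \cite{AL}. It suffices to treat $\zeta$ vanishing near $T$. Smooth functions are dense in $H^1$ of a Lipschitz epigraph. Because the domain grows, $\varphi(t)=\delta^{-1}\int_t^{t+\delta}\zeta\Psi'(w)$ belongs to $H^1(Q^s)$ and is admissible. With $w(t):=w_s$ for $t<s$, the time term and the initial term together equal
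\[
\int_s^T\!\!\int_\Omega\frac{w(t)-w(t-\delta)}\delta\,\zeta\Psi'(w(t))\ge\int_s^T\!\!\int_\Omega\zeta\,\frac{\Psi(w(t))-\Psi(w(t-\delta))}\delta .
\]
Let $\delta\to0$. The choices $\Psi=(\pm w-l)_+^2$ with $l\ge0$, together with Duhamel's principle, give the other claims.
\end{proof}

For $0<m\le M$, we call $\tau$ an \emph{$(m,M)$-front} if $\frac1{\e M}\le|\nabla\tau|\le\frac1{\e m}$ in the viscosity sense in $\{0<\tau<T\}$. We use two standard facts on the eikonal equation \cite{BCD}. The upper bound makes $\min(\tau,T)$ Lipschitz with constant $1/(\e m)$. The lower bound gives, for every $x$ with $\tau(x)<T$, a curve $\mathsf c$ of unit speed from $x$ to $\overline{\Omega_\e}$ with
\begin{equation}\label{descent}
\tau(\mathsf c(s))\le\tau(x)-s/(\e M).
\end{equation}

\begin{lemma}[Geometry of fronts]\label{lem:front}
There are $\Lambda,C>0$ and $\beta\in(0,\frac12)$, depending on $m,M$ but not on $\e$, such that the domains of any $(m,M)$-front are $\Lambda$-John and
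\begin{equation}\label{porous}
|(\Omega_\e(t)\setminus\Omega_\e(s))\cap B_r(x)|\le Cr^{3+2\beta}\qquad(0\le t-s\le r^2\le1).
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in\Omega_\e(t)$. The curve in \eqref{descent} has length $s_0\le\e M\tau(x)\le C\e$. The Lipschitz bound shows that $\Omega_\e(t)$ contains all points of $\Omega$ within $sm/M$ of $\mathsf c(s)$, and all points within $s_0m/M$ of $\Omega_\e$. Continue $\mathsf c$ by a John curve of $\Omega_\e$. At parameter $s_0+s$, the distance to the boundary is at least $c\max(s_0,s)$. This is the John property.

The set $Z=\Omega_\e(t)\setminus\Omega_\e(s)$ lies within $\e Mr^2$ of $\Omega_\e(s)$, by \eqref{descent}. By the John property of $\Omega_\e(s)$ there is an integer $\nu$ with the following property. If a cube with side between $C\e r^2$ and $\e$ is divided into $\nu^3$ equal cubes, at least one of them misses $Z$. Iterate this from side $\min(r,\e)$ down to side $C\e r^2$. The ratio of these sides is at most $Cr$, so $Z$ occupies a fraction at most $Cr^{2\beta}$ of each starting cube.
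\end{proof}

\begin{lemma}[Mean value inequality]\label{lem:mv}
Let $\theta_\e$ be either a classical solution satisfying \eqref{boot} or the solution of \eqref{balance} for an $(m,M)$-front. Then $\|\theta_\e\|_\infty+\|\nabla\theta_\e\|_{L^2(Q_\e)}\le C$. For $(t,x)\in Q_\e$, $r\le1$ and $k$ in a bounded set,
\begin{equation}\label{mv}
(\theta_\e(t,x)-k)_\pm\le C\Big(r^{-5}\int_{Q_\e\cap P_r(t,x)}(\theta_\e-k)_\pm^2\Big)^{1/2}+Cr^\beta+\mathbf 1_{t\le r^2}\,|\theta_0(x)-k|.
\end{equation}
\end{lemma}
\begin{proof}
$(i)$ \emph{Classical solutions.} Let $w=\pm(\theta_\e-k)$. If $t\le r^2$, subtract $|\theta_0(x)-k|+Cr$, so that $w(0)\le0$ on $B_r(x)$. Test with $\zeta^2w_l$. The flux and the transport term on the interface are bounded, through the scaled trace inequality, by
\[
C\e\int_{\Gamma_\e(t)}\zeta^2w_l\le C\int_{\Omega_\e(t)}\big(\zeta^2w_l+\e|\nabla(\zeta^2w_l)|\big).
\]
Young's inequality gives \eqref{cacc} with $G=C$, and Lemma~\ref{lem:dg} applies. Testing with $\theta_\e$ gives the energy bound.

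$(ii)$ \emph{Fronts.} The two bounds follow from Lemma~\ref{lem:linear}. Constants do not solve \eqref{linear}, and we have no trace inequality. We replace the constant $1$ by the source-free solution $p_s$ from time $s$ with initial value $1$, and claim that
\begin{equation}\label{ps}
0\le1-p_s(t,x)\le C(t-s)^{\beta/2}\qquad((t,x)\in Q^s,\ t-s\le1).
\end{equation}
Let $\varrho^2=t-s$. Use \eqref{entropy} with $\Psi(p)=(1-p)^2-1$ and $\zeta=\exp(-|\cdot-x|/\varrho)$. Gronwall's lemma and \eqref{porous} give
\begin{equation}\label{psl2}
\sup_{s<t'<t}\int_{\Omega_\e(t')}\zeta(1-p_s)^2\le C\int_{\Omega_\e(t)\setminus\Omega_\e(s)}\zeta\le C\varrho^{3+2\beta}.
\end{equation}
Put $\varrho_j=2^{-j}\varrho$ and $s_j=t-\varrho_j^2$. The function $p_{s_{j+1}}-p_{s_j}\le1-p_{s_j}$ is a source-free solution after time $s_{j+1}$. By \eqref{entropy} it satisfies \eqref{cacc} on $P_{\varrho_{j+1}}(t,x)$ with $G=0$. Lemma~\ref{lem:dg} and \eqref{psl2} for $s_j$ bound its value at $(t,x)$ by $C\varrho_j^\beta$. Since $(t,x)$ is an interior point, $p_{s_j}(t,x)\to1$. Summation proves \eqref{ps}.

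Now take $s=\max(t-r^2,0)$. The function $w=\pm(\theta_\e+L-(k+L)p_s)$ is a solution after time $s$ with source $\pm g$, and it differs from $\pm(\theta_\e-k)$ by at most $Cr^\beta$ on $P_r(t,x)$. If $s=0$, shift it as in $(i)$. Then \eqref{entropy} gives \eqref{cacc}, and Lemma~\ref{lem:dg} gives \eqref{mv}.
\end{proof}

\begin{lemma}[Truncated speed]\label{lem:trunc}
Fix $\e,T$ and $0<m\le M$, and let $\Pi$ be the projection of $\R$ onto $[m,M]$. There are an $(m,M)$-front and a solution of \eqref{balance} which satisfy \eqref{eikonal} with $\Pi\theta_{\e*},\Pi\theta_\e^*$ in place of $\theta_{\e*},\theta_\e^*$.
\end{lemma}
\begin{proof}
Let $\mathcal K\subset C(\overline\Omega)$ be the compact convex set of functions $\tau$ with Lipschitz constant at most $1/(\e m)$ and $\e m\tau\le\dist(\cdot,\Omega_\e)\le\e M\tau$. We may enlarge $T$ so that $\tau<T-1$ for all $\tau\in\mathcal K$. Let $\theta[\tau]$ solve \eqref{balance}. If $\tau_j\to\tau$ in $\mathcal K$, the indicator functions of the space-time domains converge a.e. The energy bound, uniqueness and interior estimates then show that $\theta[\tau_j]\to\theta[\tau]$ boundedly and locally uniformly in $\{t>\tau\}$.

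For $\delta\in(0,1)$, let $v(x)=\Pi\theta[\tau](\tau(x)+\delta,x)$ on $\Omega\setminus\Omega_\e$. Let $\tilde\tau$ be the distance to $\Omega_\e$ in the metric $|dx|/(\e v)$. The map $\tau\mapsto\tilde\tau$ is continuous from $\mathcal K$ to $\mathcal K$. By Schauder's theorem it has a fixed point $\tau^\delta$, which is a viscosity solution of
\[
\e\,\Pi\theta[\tau^\delta](\tau^\delta(x)+\delta,x)\,|\nabla\tau^\delta|=1\quad\text{in }\Omega\setminus\overline{\Omega_\e}.
\]
In particular it is an $(m,M)$-front. Along a subsequence, $\tau^\delta\to\tau$ as $\delta\to0$. Put $\theta=\theta[\tau]$.

Let $x_\delta\to x$ with $\tau(x)>0$, and let $k>\theta^*(\tau(x),x)$. For fixed small $r$, the integral in \eqref{mv} for $(\theta[\tau^\delta]-k)_+$ at $z_\delta=(\tau^\delta(x_\delta)+\delta,x_\delta)$ tends to zero. Letting $r\to0$ afterwards gives $\limsup\theta[\tau^\delta](z_\delta)\le\theta^*(\tau(x),x)$. In the same way, $\liminf\theta[\tau^\delta](z_\delta)\ge\theta_*(\tau(x),x)$. The viscosity inequalities therefore pass to the limit.
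\end{proof}

\begin{lemma}[Pointwise kinetic law]\label{lem:ae}
Every melting solution is an $(m_\e,M)$-front for some $m_\e>0$, where $M=\|\theta_0\|_\infty+2|L|+T\|g\|_{L^\infty((0,T)\times\Omega)}$, and $|\theta_\e|\le M$. For a.e.\ $x$ with $0<\tau_\e(x)<T$, the temperature is continuous at $(\tau_\e(x),x)$ and $\e\theta_\e|\nabla\tau_\e|=1$ there.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:linear} and \eqref{eikonal}. Let $\tau_\e$ be differentiable at $x$; then $\nabla\tau_\e(x)\ne0$. As $r\to0$, the domains of the functions $\theta_\e(\tau_\e(x)+r^2t,x+ry)$ converge to the stationary half-space $\{\nabla\tau_\e(x)\cdot y<0\}$. By \eqref{entropy} their gradients are locally bounded in $L^2$. A subsequence converges in $L^2_{\rm loc}$ to a bounded solution of the heat equation on this half-space, defined for all times and with zero flux. By reflection and Liouville's theorem it is a constant $k$. By \eqref{mv} the convergence is locally uniform up to the boundary, so $\theta_\e^*=\theta_{\e*}=k$ at $(\tau_\e(x),x)$. Finally, viscosity inequalities hold pointwise at points of differentiability.
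\end{proof}

\section{Homogenization}\label{sec:hom}
For $h>\inf I$, $\xi\in\R^3$ and symmetric matrices $\mathsf M$, let
\[
\phi(h)=|Y_h\cap Y|,\quad K^*(h)\xi\cdot\xi=\min_\eta\int_{Y_h}K(\xi+\nabla\eta)\cdot(\xi+\nabla\eta),\quad\cC^*(h)\mathsf M:\mathsf M=\min_\eta\int_{Y_h}\cC(\mathsf M+e(\eta)):(\mathsf M+e(\eta)),
\]
with minima over periodic functions. We write $\eta_j(h)$ for the minimizer with $\xi=e_j$ and $\eta_{\mathsf M}(h)$ for the elastic one. Both tensors are nondecreasing in $h$, and they are positive definite because $Y_h$ contains a connected periodic domain with regular boundary. The transformation $S$ shows that $\phi,K^*,\cC^*$ are smooth on $I$, where $\phi'$ is the interface area. Beyond $I$ the tensors may jump, but $\phi$ is Lipschitz on $[0,\infty)$. Indeed, $\Delta d\le2/d$ in $\{d>0\}$ in the sense of distributions. Testing with piecewise linear functions of $d$ that vanish for $d\le h_1/2$ gives $\phi'\le6/h_1$ on $(h_1,\infty)$.

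The homogenized problem is
\begin{subequations}\label{limit}
\begin{align}
\partial_t\big(\phi(h)(\theta+L)\big)-\dive(K^*(h)\nabla\theta)&=\phi(h)g,\qquad h=\int_0^t\theta,\label{limit:heat}\\
-\dive\big(\cC^*(h)(e(u)-\theta\Xi)\big)&=\phi(h)f,\label{limit:u}
\end{align}
\end{subequations}
with $\theta(0)=\theta_0$. In case (B), $u$ and the heat flux vanish on $\partial\Omega$. In case (P), $\int\phi u=0$ and the $\phi$-weighted mean is subtracted from $f$. A \emph{solution on $[0,T]$} is a weak solution with $\theta\in C([0,T]\times\overline\Omega)\cap L^2(0,T;H^1(\Omega))$ and $h>\inf I$.

\begin{remark}
Equation \eqref{limit:heat} is the limit heat equation of \cite{EM}. Equation \eqref{limit:u} differs from the momentum equation in the arXiv version of \cite{EM} in two terms. The curvature force displayed there vanishes, since $\int\kappa n=0$ on a closed surface. The thermal stress is $\theta\cC^*\Xi$ and not $\theta\alpha\phi\ID$. This reflects the classical fact that free thermal expansion of a porous body made of one material causes no stress.
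\end{remark}

\begin{lemma}[The limit problem]\label{lem:limit}
There is a maximal $T_0\in(0,\infty]$ such that \eqref{limit} has a solution with $h\in I$ on $[0,T]$ for all $T<T_0$. It is the only solution on these intervals. If $T_0<\infty$, then on $[0,T_0)$ either $\theta$ is unbounded or $h$ leaves every compact subset of $I$. Under (S) the solution is smooth.
\end{lemma}
\begin{proof}
Write \eqref{limit:heat} as
\begin{equation}\label{nondiv}
\phi(h)\partial_t\theta-\dive(K^*(h)\nabla\theta)=\phi(h)g-\phi'(h)\theta(\theta+L).
\end{equation}
$(i)$ \emph{Existence.} Truncate $h$ to a compact subinterval of $I$ in the coefficients, and truncate $\theta$ on the right-hand side and in the definition of $h$. Lemma~\ref{lem:holder} and Schauder's theorem in $C([0,T]\times\overline\Omega)$ give a solution of the truncated problem for any $T$. It solves \eqref{nondiv} until a truncation becomes active. Together with uniqueness, this gives $T_0$ and the alternative.

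$(ii)$ \emph{Uniqueness.} It suffices to compare two solutions $\theta_1,\theta_2$ on a short interval $(0,t_1)$, since the argument can be restarted. Cylinders are intersected with $(0,t_1)\times\Omega$. By Lemma~\ref{lem:holder} and Caccioppoli's inequality, $\int_{P_r}|\nabla\theta_2|^2\le Cr^{3+2b}$ for some $b\in(0,1)$. The conductivity is symmetric and Lipschitz in time, so $t\partial_t\theta_2\in L^2$ by maximal regularity \cite{ADLO}. Testing with $t^2\zeta^2\partial_t\theta_2$ for a cut-off $\zeta$ gives $r^2\int_{P_r}t^2|\partial_t\theta_2|^2\le Ct_1r^{3+2b}$.

The difference $w=\theta_1-\theta_2$ satisfies $|h_1-h_2|\le t\|w\|_\infty$. It solves $\phi(h_1)\partial_tw-\dive(K^*(h_1)\nabla w)=\dive G_1+G_0$, where
\[
|G_1|\le Ct|\nabla\theta_2|\,\|w\|_\infty,\qquad|G_0|\le C(1+t|\partial_t\theta_2|)\|w\|_\infty .
\]
Hence $\int_{P_r}(|G_1|^2+r^2G_0^2)\le a^2r^{3+2b}$ for $r\le1$, with $a=C\sqrt{t_1}\|w\|_\infty$. Fix a point $z$ and let $r_j=2^{-j}$. Let $w_j$ solve the same linear problem with the data restricted to $P_{r_j}(z)$. The energy estimate gives $r_j^{-5}\int_{P_{r_j}}w_j^2\le Ca^2r_j^{2b}$. The difference $w_j-w_{j+1}$ solves the homogeneous equation in $P_{r_{j+1}}$, so Lemma~\ref{lem:dg} bounds it by $Car_j^b$ on $P_{r_{j+2}}$. Likewise $|w-w_0|\le Ca$ on $P_{1/2}$. Summing, the quadratic mean of $w$ over every $P_{r_j}(z)$ is at most $Ca$. Thus $\|w\|_\infty\le C\sqrt{t_1}\|w\|_\infty$, and $w=0$ for small $t_1$.

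$(iii)$ \emph{Smoothness.} Under (S), a contraction argument gives a local solution in the parabolic Sobolev space $W^{1,2}_p$, $p>5$. In nondivergence form, the leading coefficients have a known modulus of continuity on $[0,T]$, and the only unbounded term is $O(|\nabla h||\nabla\theta|)$. So $\|\theta\|_{W^{1,2}_p}\le C+C\|\nabla\theta\|_{L^{2p}}^2$. Apply the inequality $\|\nabla v\|_{2p}^2\le C\|v\|_\infty\|\nabla^2v\|_p$ to the difference between $\theta$ and a smooth uniform approximation. This lets us absorb the last term, and the bound persists up to $T$. Then $\nabla\theta$ and $\nabla h$ are H\"older continuous, and Schauder estimates give all higher derivatives by induction.
\end{proof}

From now on, $\cE$ and $\cG$ refer to this solution on an interval $[0,T]$ with $T<T_0$.

\begin{lemma}[Uniform compactness]\label{lem:compact}
Let $\e\to0$ and $T\ge t_\e\to t_*$. Suppose that on $(0,t_\e)$ we are given
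\begin{itemize}
\item[(a)] classical solutions satisfying \eqref{boot}, where $T<T_0$, or
\item[(b)] melting solutions with $\theta_\e\ge m$, where $m>0$ is fixed and $T$ is arbitrary.
\end{itemize}
Then $\|\theta_\e-\bar\theta\|_{L^\infty(Q_\e)}\to0$ along a subsequence, where $\bar\theta$ solves \eqref{limit:heat} on $[0,t_*]$ and is extended as a constant in time after $t_*$.
\end{lemma}
\begin{proof}
In both cases the domains are uniformly John and Lemma~\ref{lem:mv} applies. Let $\chi_\e$ be the indicator function of $Q_\e$. By the velocity bound or by \eqref{porous}, $\|\chi_\e(t)-\chi_\e(s)\|_{L^1}\le C|t-s|^\beta$. In Steps $(i)$--$(iii)$ we work on $(0,t')$ with $t'<t_*$ and use a diagonal sequence. If $t_*=0$, we take $\bar\theta=\theta_0$ and go to Step $(iv)$.

$(i)$ \emph{Convergence in $L^2$.} For a spatial mollifier $\varrho_\lambda$, let $\theta_\e^\lambda=\varrho_\lambda*(\chi_\e\theta_\e)/\varrho_\lambda*\chi_\e$. The denominator is at least $c$ on $\Omega$ when $\e\ll\lambda$. For fixed $\lambda$ these functions are equicontinuous in $(t,x)$, by \eqref{balance} and the continuity of $\chi_\e$ just noted. Lemma~\ref{lem:john} shows that $E\theta_\e$ is bounded in $L^2H^1$ and that $\|E\theta_\e-\theta_\e^\lambda\|_{L^2}\le C(\lambda+\e)$. Hence a subsequence of $E\theta_\e$ converges strongly in $L^2$ to a bounded function $\bar\theta\in L^2H^1$, and $\chi_\e(\theta_\e-\bar\theta)\to0$ in $L^2$. Put $\bar h=\int_0^t\bar\theta$.

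$(ii)$ \emph{The geometry.} We claim that for a.e.\ $x$ and all $R,\delta>0$, for small $\e$ and all $t<t'$,
\begin{equation}\label{sandwich}
\e Y_{\bar h(t,x)-\delta}\subset\Omega_\e(t)\subset\e Y_{\bar h(t,x)+\delta}\qquad\text{inside }B_{R\e}(x).
\end{equation}
Choose $x$ such that $(t,x)$ is a parabolic Lebesgue point of $\bar\theta$ for a.e.\ $t$. Extend $\bar\theta$ by zero to $t<0$, let $k(t)$ be its mean over $P_{2\lambda}(t,x)$, and set
\[
a(t)=C\Big(\lambda^{-5}\int_{P_{2\lambda}(t,x)}|\bar\theta-k(t)|^2\Big)^{1/2}+C\lambda^\beta+C(2-t/\lambda^2)_+ .
\]
Both functions are continuous, and $\int(a+|k-\bar\theta(\cdot,x)|)\,dt\to0$ as $\lambda\to0$. For fixed $\lambda$ and small $\e$, \eqref{mv} and Step $(i)$ give
\[
|\theta_\e(t,\cdot)-k(t)|\le a(t)\quad\text{on }\Omega_\e(t)\cap B_\lambda(x).
\]
In case (a), \eqref{weight} gives $|\nabla\Theta|\le C\omega_\e a$ on the interface near $x/\e$. By \eqref{char}, $|N-n|+|X-\gamma-n\int_0^tk|\le C\int_0^{t'}a$ for small $\e$. In case (b), let $H_-=\int_0^t\max(k-a,m)$ and $H_+=\int_0^t(k+a)$. By \eqref{eikonal}, $\e|\nabla H_-(\tau_\e)|\le1\le\e|\nabla H_+(\tau_\e)|$ in the viscosity sense near $x$. The Lipschitz bound and the descent property give $\e Y_{H_-(t)}\subset\Omega_\e(t)\subset\e Y_{H_+(t)}$ there. In both cases \eqref{sandwich} follows by taking $\lambda$ small. In case (a) it follows that $\bar h\in I'$. In case (b) we have $\partial_t\bar h\ge m$.

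$(iii)$ \emph{The flux.} We use the unfolding $\mathcal T_\e v(x,y)=v(\e[x/\e]+\e y)$ of \cite{CDG}, with $y\in\R^3$; its weak limits are periodic in $y$. By \eqref{sandwich}, $\mathcal T_\e\chi_\e\to\mathbf 1_{Y_{\bar h}}$ a.e. For a subsequence, $\mathcal T_\e\nabla E\theta_\e$ converges weakly to $\nabla\bar\theta$ plus a periodic $y$-gradient. For $z_\e=(\theta_\e-E\theta_\e)/\e$, both $\chi_\e z_\e$ and $\e\chi_\e\nabla z_\e$ are bounded in $L^2$. By \eqref{sandwich} and Egorov's theorem, the unfolded limit of the second is the $y$-gradient of that of the first in $Y_{\bar h}$. Therefore
\[
\mathcal T_\e(\chi_\e K\nabla\theta_\e)\rightharpoonup W=\mathbf 1_{Y_{\bar h}}K(\nabla\bar\theta+\nabla_y\theta_1),\qquad\theta_1(t,x,\cdot)\in H^1_{\rm per}(Y_{\bar h(t,x)}).
\]
The test functions $\e\varphi(t,x)\psi(x/\e)$ in \eqref{balance} show that $\int_YW\cdot\nabla\psi=0$ for smooth periodic $\psi$.

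The set $Y_{\bar h}$ may be irregular, so we approximate its cell solutions from outside. For $h'>\bar h$, the function $\eta_j(h')$ is smooth near $\overline{Y_{\bar h}}$ and may be used as $\psi$. By minimality,
\[
c\|\nabla\eta_j(h')-\nabla\eta_j(\bar h)\|^2_{L^2(Y_{\bar h})}\le K^*_{jj}(h')-K^*_{jj}(\bar h).
\]
The right-hand side tends to zero as $h'\downarrow\bar h$, for a.e.\ $(t,x)$. In case (a) this is continuity on $I$. In case (b), $K^*$ has countably many jumps and $\bar h$ is strictly increasing in $t$. Consequently
\[
\int_YW\cdot e_j=\int_{Y_{\bar h}}W\cdot(e_j+\nabla\eta_j(\bar h))=K^*(\bar h)\nabla\bar\theta\cdot e_j .
\]
Passing to the limit in \eqref{balance} gives \eqref{limit:heat}.

$(iv)$ \emph{Uniform convergence.} Since $\partial_t\phi(\bar h)$ is bounded, Lemma~\ref{lem:holder} shows that $\bar\theta$ is continuous on $[0,t_*]\times\overline\Omega$. By boundedness, $\|\theta_\e-\bar\theta\|_{L^2(Q_\e)}\to0$ on the full intervals $(0,t_\e)$. Apply \eqref{mv} with $k=\bar\theta(t,x)$, and let first $\e\to0$ and then $r\to0$.
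\end{proof}

\begin{lemma}[Displacements]\label{lem:disp}
In Lemma~\ref{lem:compact} let $t_\e=T$, and in case (b) let $\sigma_0=0$. Let $u$ solve \eqref{limit:u} for $\bar\theta$. Then $\|u_\e(t)-u(t)\|_{L^2(\Omega_\e(t))}\to0$ for every $t$ in case (a) and for a.e.\ $t$ in case (b). In case (a), moreover,
\begin{equation}\label{surface}
\|v\|_{H^1(\Omega_\e(t))}+\e\Big|\int_{\Gamma_\e(t)}\kappa_\e n_\e\cdot v\Big|\le C\|e(v)\|_{L^2(\Omega_\e(t))}\qquad(v\in V(\Omega_\e(t))).
\end{equation}
\end{lemma}
\begin{proof}
In case (a), apply Korn's second inequality to $v-Ev$ on uniformly Lipschitz patches of size $\e$. With \eqref{ext} and \eqref{korn}, this bounds the first term in \eqref{surface}. For the second, write the integral as $\int\dive_{\Gamma_\e}Ev+\int\kappa_\e n_\e\cdot(v-Ev)$. The first part is bounded by \eqref{cellsup}, since $|\dive_{\Gamma_\e}Ev|\le C|e(Ev)|$. The other part is bounded using $|\kappa_\e|\le C/\e$, the scaled trace inequality and \eqref{ext}.

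So the surface term in \eqref{elastic} is $O(\e)$ or absent. By \eqref{korn}, $Eu_\e(t)$ is bounded in $H^1(\Omega)$, and its weak limits satisfy the boundary or normalization condition. Step $(iii)$ above applies at fixed $t$, with $e$ in place of $\nabla$, whenever $\cC^*$ is continuous at $\bar h(t,x)$ for a.e.\ $x$. It identifies the weak limit of the stress as $\cC^*(\bar h)(e(u)-\bar\theta\Xi)$. The limit is unique, and Rellich's theorem and \eqref{ext} give strong convergence.
\end{proof}

\begin{theorem}[Existence and homogenization on the whole lifespan]\label{thm:classical}
Assume (A1)--(A3). Let $(\theta,h,u)$ be the solution from Lemma~\ref{lem:limit}, and let $T<T_0$. For all sufficiently small $\e$, Problem \eqref{problem} has a unique classical solution on $[0,T]$. Its interface is $\{\e(\gamma+\rho_\e(t,\gamma)n(\gamma))\}$, and
\[
\mathcal R_\e:=\|\theta_\e-\theta\|_{L^\infty(Q_\e)}+\sup_{t,\gamma}\big(|\rho_\e(t,\gamma)-h(t,\e\gamma)|+|\nabla_\Gamma\rho_\e(t,\gamma)|\big)\to0 .
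\]
Moreover, $\|u_\e(t)-u(t)\|_{L^2(\Omega_\e(t))}\to0$ for every $t\in[0,T]$.
\end{theorem}
\begin{proof}
Let $t_\e$ be the supremum of the times $t_1\le T$ up to which the classical solution exists and satisfies \eqref{boot}. It is positive by Lemma~\ref{lem:local}. On $[0,t_\e)$, Lemma~\ref{lem:track} controls the interface charts and the De Giorgi--Nash estimate controls $\|\theta_\e(t)\|_{C^{2\mu}}$. By Lemma~\ref{lem:local}, the solution extends beyond $t_\e$.

By Lemma~\ref{lem:compact}, every subsequence has a further subsequence that converges uniformly to a solution of \eqref{limit:heat}. By Lemma~\ref{lem:limit} this solution is $\theta$. So $\cE(t_\e)\to0$, and then $\cG(t_\e)\to0$ by \eqref{geom}. Both inequalities in \eqref{boot} are thus strict at $t_\e$ for small $\e$. Since $\cE$ and $\cG$ are continuous, $t_\e=T$. The remaining claims follow from \eqref{height} and Lemma~\ref{lem:disp}.
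\end{proof}

The time $T_0$ cannot be increased in general. For centered spherical inclusions, $g=0$ and $\theta_0=-L\ne0$, the solution is $\theta_\e\equiv-L$, and the spheres touch or vanish exactly at $T_0$.

\begin{theorem}[Optimal rate]\label{thm:rate}
In Theorem~\ref{thm:classical}, assume also (S). Then
\[
\mathcal R_\e+\sup_{t\le T}\|u_\e(t)-u(t)\|_{L^2(\Omega_\e(t))}\le C\e,\qquad|\nabla\theta_\e|+\e|\nabla^2\theta_\e|\le C\quad\text{in }Q_\e\cap\{t\ge\e^2\}.
\]
If $\nabla\theta\not\equiv0$ and the normals of $\Gamma$ span $\R^3$, as they do for isolated inclusions, then $\|\theta_\e-\theta\|_{L^\infty(Q_\e)}\ge c\e$ for small $\e$.
\end{theorem}
\begin{proof}
$(i)$ \emph{Temperature and interface.} Now $o_\e\le C\e$. Put $\delta=\e+\cG(t)$, and let $s_\e$ be given by \eqref{hanzawa} with height $\rho_\e$. The function $\vartheta=\theta_\e\circ s_\e$ solves
\[
J_\e\partial_t\vartheta+(\vartheta+L)\partial_tJ_\e-\dive(A_\e\nabla\vartheta+b_\e)=J_\e\,g\circ s_\e\quad\text{in }\Omega_\e
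\]
with zero total flux. Here $J_\e=\det\nabla s_\e$, $A_\e$ is the transformed conductivity, and $b_\e=(\vartheta+L)J_\e(\nabla s_\e)^{-1}\partial_ts_\e=O(\e)$. Evaluate $J$ and $A$ at $(h(t,x),x/\e)$. Since $J_\e$ does not involve $\nabla_\Gamma\rho_\e$, \eqref{height} gives
\[
|J_\e-J|+|A_\e-A|\le C\delta,\qquad|\partial_t(J_\e-J)|\le C(\delta+\cE(t)).
\]
Let $\hat\eta_j=(y_j+\eta_j)\circ S-y_j$ be the cell solutions in reference coordinates. Define
\[
W(t,x,y)=\sum_jA(e_j+\nabla_y\hat\eta_j)\partial_j\theta,\qquad R(t,x,y)=\partial_t(J(\theta+L))-\dive_xW-Jg.
\]
We have $\dive_yW=0$ in $Y_0$, $W\cdot n=0$ on $\Gamma$, and $\int_{Y_0}W=K^*\nabla\theta$. By \eqref{limit:heat}, $\int_{Y_0}R\,dy=0$. Solving a Neumann problem on the connected cell gives a smooth periodic field $U$ with $\dive_yU=R$ and $U\cdot n=0$. At $y=x/\e$,
\[
\int_{\Omega_\e}W\cdot\nabla\varphi=-\int_{\Omega_\e}\varphi\dive_xW,\qquad\int_{\Omega_\e}R\varphi=-\e\int_{\Omega_\e}(U\cdot\nabla\varphi+\varphi\dive_xU).
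\]
Hence $w=\vartheta-\theta-\e\sum_j\hat\eta_j\partial_j\theta$ satisfies $|w(0)|\le C\e$ and
\[
\Big|\int_{\Omega_\e}(J_\e\partial_tw\,\varphi+A_\e\nabla w\cdot\nabla\varphi)\Big|\le C\int_{\Omega_\e}\big(\delta|\nabla\varphi|+(\delta+\cE(t))|\varphi|\big).
\]
For large $C'$, the functions $\pm w-C'\e-C'\int_0^t\cE$ are initially negative and satisfy the corresponding one-sided inequality without the term $\cE$. On $(0,t_1)$ they therefore satisfy \eqref{cacc} with $G=\e+\cG(t_1)$, and by Gronwall's lemma their positive parts are $O(G)$ in $L^2$. Lemma~\ref{lem:dg} with $r=1$ and \eqref{geom} give
\[
\cE(t_1)\le C\Big(\e+\cG(t_1)+\int_0^{t_1}\cE\Big)\le C\e+C\int_0^{t_1}\omega_\e\cE .
\]
Gronwall's lemma yields $\cE(T)+\cG(T)\le C\e$, and so $\mathcal R_\e\le C\e$. The oscillation of $\theta_\e$ on cylinders of radius $\e$ is now $O(\e)$. The derivative bounds follow from \eqref{schauder} and interior estimates.

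$(ii)$ \emph{Displacement.} Pull \eqref{elastic} back by $s_\e$. By Step $(i)$, its coefficients and data differ by $O(\e)$ from those formed with $S(h,\cdot)$ and $\theta$. With $\mathsf M=e(u)-\theta\Xi$, use the approximation $u+\e\nabla u\,(S-y)+\e\,\eta_{\mathsf M}\circ S$. Up to $O(\e)$, its transformed stress is
\[
W=J\,\big[\cC(\mathsf M+e(\eta_{\mathsf M}))\circ S\big]F^{-T},\qquad\text{and}\quad\dive_yW=0,\quad Wn=0,\quad\int_{Y_0}W=\cC^*\mathsf M.
\]
By \eqref{limit:u} and the two integral identities in Step $(i)$, the residual is $O(\e)$ in $H^1(\Omega_\e)^*$. By \eqref{surface}, the surface term has the same order and the bilinear form is uniformly coercive modulo constants. The two normalizations agree up to $O(\e)$, which proves the bound.

$(iii)$ \emph{Sharpness.} Suppose $\|\theta_\e-\theta\|_\infty=o(\e)$ along a sequence. Choose $t>0$ and $x$ with $\nabla\theta(t,x)\ne0$, and let $x_\e=\e[x/\e]$. The functions $y\mapsto\e^{-1}(\theta_\e(t,x_\e+\e y)-\theta(t,x_\e))$ are locally bounded in $C^2$ and approach $\nabla\theta(t,x)\cdot y$ uniformly, hence in $C^1$. Their conormal derivatives are $O(\e)$. So $K\nabla\theta(t,x)\cdot n=0$ on $\Gamma$, a contradiction.
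\end{proof}

\begin{theorem}[Melting for arbitrary times]\label{thm:melting}
Assume (A1)--(A3) and (M), and let $T>0$ be arbitrary. There are $\e_0,m>0$ such that for $\e\le\e_0$ a melting solution on $(0,T)$ exists, and every melting solution satisfies $\theta_\e\ge m$.

Every sequence of melting solutions with $\e\to0$ has a subsequence for which there are a solution $(\theta,h,u)$ of \eqref{limit} on $[0,T]$ and numbers $\delta_\e\to0$ with $\|\theta_\e-\theta\|_{L^\infty(Q_\e)}\le\delta_\e$ and
\[
\{x\in\Omega:d(x/\e)<h(t,x)-\delta_\e\}\subset\Omega_\e(t)\subset\{x\in\Omega:d(x/\e)<h(t,x)+\delta_\e\}\qquad(0<t<T).
\]
If $\sigma_0=0$, then also $\|u_\e(t)-u(t)\|_{L^2(\Omega_\e(t))}\to0$ for a.e.\ $t$.
\end{theorem}
\begin{proof}
Let $M$ be as in Lemma~\ref{lem:ae}, and let $C_1=(M+|L|)\|\phi'\|_{L^\infty(0,\infty)}/\phi(0)$. Any solution of \eqref{limit:heat} with $0\le\theta\le M$ satisfies $\phi\partial_t\theta-\dive(K^*\nabla\theta)\ge-C_1\phi\theta$. By the minimum principle,
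\[
\theta\ge2m:=\exp(-C_1T)\min\theta_0\qquad\text{for }t\le T.
\]
For each $\e$, take either any melting solution or the pair given by Lemma~\ref{lem:trunc} for these $m,M$. In both cases $|\theta_\e|\le M$. Let $t_\e\le T$ be the largest time before which $\theta_\e\ge m$. On $(0,t_\e)$ the truncation is inactive, so we have a melting solution.

We need one observation for fixed $\e$. If $\theta_\e(s)\ge\frac32m$ on $\Omega_\e(s)$, then $\theta_\e+L\ge(\frac32m+L)p_s$ after time $s$, by Lemma~\ref{lem:linear} and $g\ge0$. By \eqref{ps}, $\theta_\e\ge m$ for some further time. Here the constants in \eqref{ps} may depend on the solution, through $m_\e$ in Lemma~\ref{lem:ae}. In particular $t_\e>0$.

Suppose that $t_\e<T$ along a sequence $\e\to0$. By Lemma~\ref{lem:compact}(b), a subsequence converges uniformly on $(0,t_\e)$ to a function that is at least $2m$. So $\theta_\e(t_\e)\ge\frac32m$ on $\Omega_\e(t_\e)$ for small $\e$, and the observation contradicts the choice of $t_\e$. Thus $t_\e=T$ for small $\e$, whichever solutions were chosen. This proves existence and the lower bound.

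Convergence of temperature and displacement follows from Lemmas~\ref{lem:compact} and~\ref{lem:disp}. For the two inclusions, repeat the comparison with $H_\pm$ in Step $(ii)$ of Lemma~\ref{lem:compact} on balls $B_{C\e}(x)$, with $k(t)=\theta(t,x)$. By uniform convergence, $a$ can now be taken constant, independent of $x$, and tending to zero with $\e$.
\end{proof}

\begin{remark}[Complete melting]\label{rem:melt}
If $g\ge g_0>0$, then $\phi\partial_t\theta-\dive(K^*\nabla\theta)\ge\phi\,(g_0-C\theta(\theta+|L|))$. The limit temperature then has a positive lower bound independent of $T$, and $h$ exceeds $\max d$ after a fixed time. By Theorem~\ref{thm:melting}, all inclusions have then disappeared for small $\e$. The theorem thus covers the entire melting process, whatever singularities occur on the way.
\end{remark}

\section{Discussion}\label{sec:discussion}
The averaging in the kinetic law of \cite{EM} can be dropped, and the thermal limit stays the same, as expected there. Curvature is not needed to regularize the motion: diffusion across a cell is fast, so the temperature varies too little along an interface to distort it.

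For a temperature that changes sign, system \eqref{limit} cannot describe the microstructure for all times. Heat the material as in Remark~\ref{rem:melt} until no inclusion is left, and then cool it with $g=-1$. The model has no nucleation, so $\Omega_\e(t)=\Omega$ from then on. But $\int_0^t\theta$ eventually decreases below $\max d$, and \eqref{limit} predicts that the inclusions return. Some restriction such as $T<T_0$ or (M) is therefore necessary, and a general theory needs a cell variable with more memory than $h$.

Several questions remain open. We have not proved uniqueness of melting solutions, or of the limit after $T_0$; this is why Theorem~\ref{thm:melting} is stated for subsequences. We do not treat growing inclusions after they touch, where the John property fails. The rate in Theorem~\ref{thm:rate} is proved only on the torus, since in case (B) boundary layers and edge singularities of $\theta$ enter. Finally, connected inclusions that meet $\partial\Omega$ would require an analysis of moving contact lines.

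\end{document}
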